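\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}

\begin{document}

\title[Antichains and the Szab\'o--Tardos problem]{Polynomial bounds on antichains, and the Erd\H{o}s--Szekeres problem of Szab\'o and Tardos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m(n,d)$ be the largest integer such that every sequence of $n$ vectors in $\R^d$ has a subsequence of length $m(n,d)$ in which one of the $2^d$ patterns of increase and decrease never occurs. Dilworth's theorem gives $m(n,d) \geq n^{1/2}$, and Szab\'o and Tardos showed that $m(n,2) = O(n^{5/8})$. We prove that $m(n,d) \geq n^{1/2+\eps}$ for all $d \geq 2$, where $\eps>0$ is absolute. This answers a recent question. We also show that $m(n,d) \geq n^{1-1/\sqrt{d+1}}$, so that the exponent tends to $1$ with $d$.
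\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a set of $n$ points in $\R^{d+1}$ which is \emph{generic}, in the sense that no two points agree in any coordinate. Each sign vector $\sigma \in \{\pm 1\}^{d+1}$ defines a partial order on $S$, in which $p <_\sigma q$ when $\sigma_j(q_j-p_j)>0$ for all $j$. Let $w(S)$ be the largest size of an antichain in any of these orders. We are interested in
\begin{equation}\label{def}
m(n,d) = \min \{ w(S) : S \subset \R^{d+1} \hbox{ generic}, \ \# S = n \}.
\end{equation}
Listing $S$ by its first coordinate turns this into the problem about subsequences stated in the abstract. It was introduced by Szab\'o and Tardos \cite{st}.

By Dilworth's theorem \cite{dilworth}, $S$ can be partitioned into at most $w(S)$ chains of any one of the orders. A chain for $\sigma$ is an antichain for every $\rho \neq \pm\sigma$, so $m(n,d) \geq n^{1/2}$. For $d=1$ this is the Erd\H{o}s--Szekeres theorem \cite{es}, and it is sharp. For $d=2$ the recent preprint \cite{recent} gains a factor that grows with the iterated logarithm of $n$, and asks whether a power of $n$ can be gained. We show that it can.

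\begin{theorem}\label{main}
There is an absolute constant $\eps>0$ such that
\begin{equation}\label{power}
m(n,d) \geq n^{\frac12+\eps}
\end{equation}
for all $n \geq 1$ and $d \geq 2$. Moreover, for all $n,d \geq 1$ we have
\begin{equation}\label{high}
m(n,d) \geq n^{1-\frac{1}{\sqrt{d+1}}}.
\end{equation}
\end{theorem}

We know of no earlier polynomial improvement on $n^{1/2}$ for any $d$. The constant $\eps$ is effective but extremely small, and \eqref{high} is the better bound for $d \geq 4$. In $\R^3$ there are four orders up to reversal, and \eqref{power} is equivalent to the following covering statement.

\begin{corollary}\label{cover}
There is an absolute constant $c>0$ such that a generic subset of $\R^3$ which can be covered by $N$ chains of each of the four orders has at most $N^{2-c}$ points.
\end{corollary}

We do not determine the true exponents. Szab\'o and Tardos \cite{st} constructed sets showing that $m(n,2) = O(n^{5/8})$. In general, a perturbed cubic grid is covered by its diagonals, and this shows that $m(n,d) = O_d(n^{1-1/(d+1)})$.

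The closest earlier power saving is due to Gowers and Long \cite{gl}. It concerns Loh's problem \cite{loh} on monotone paths that avoid a colour. By a connection found by Tidor, Wang and Yang \cite{twy}, lower bounds for $m(n,2)$ give lower bounds in that problem; see also \cite{recent}. With many colours, Fox, Sudakov and Wigderson \cite{fsw} proved a bound for paths which has the same shape as \eqref{high}. A path restricts only consecutive pairs, while an antichain restricts all pairs, and we do not use these results.

Corollary \ref{cover} resembles the four-slice theorem of Katz and Tao \cite{kt}. In both, a set has four projections of size at most $N$, any two of them determine the point, and one wants to beat $N^2$. Their method is to count configurations glued along fibres from below by convexity, and from above by showing that part of a configuration determines the rest. Constants are then removed by taking tensor powers. We remove a constant in the same way, and one of our steps resembles their upper bound, with monotonicity in place of their linear identities: two chains of different types determine the place where they can meet. This is used in Lemmas \ref{cross} and \ref{unique}.

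Our argument gains only a constant at each scale, so it has to be iterated. From \cite{gl} we take the plan of inducting over boxes and treating degenerate pieces separately. We work with entropy, as in the treatment of the Katz--Tao problem in \cite{tao}, and decrease a potential at each step, in the spirit of \cite{ggmt}. The main difficulty comes from sets that lie close to a monotone curve in some coordinate plane. No single subdivision need gain anything for such a set, and we deal with this by adding to the potential a term that records a gain to be collected later. The proof of \eqref{high} is much shorter and can be read independently.

\section{Three combinatorial lemmas}

Until Section \ref{high-sec} we work in $\R^3$. We name the four orders by the \emph{types}
$$ 0 = (+,+,+), \quad 1 = (-,+,+), \quad 2 = (+,-,+), \quad 3 = (+,+,-). $$
Two types $\rho,\sigma$ \emph{cross} in the coordinate plane $ij$ if $\rho_i\rho_j \neq \sigma_i\sigma_j$, so that chains of one type increase in that plane and chains of the other decrease. Distinct types cross in exactly two planes. The coordinate common to these planes \emph{separates} the two types. For instance, coordinate $1$ separates $0$ from $1$, and also $2$ from $3$. Reflections and permutations of the coordinates permute the types, and our definitions will respect these symmetries.

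A \emph{configuration} is a non-empty finite generic set $S$, together with a partition into chains of each type. Subsets of $S$ inherit these partitions. We write $T$ for a uniformly random point of $S$, and $x_\sigma$ for the chain of type $\sigma$ that contains $T$. Any partition of $S$ is identified with the random class that contains $T$. A \emph{$j$-partition} is a partition into intervals of the $j$th coordinate. A \emph{box partition} is one in which each class is the intersection of $S$ with a product of three intervals. Entropy and mutual information are denoted by $H$ and $I$. Logarithms are natural, and the constants in $O(\cdot)$ are absolute.

A \emph{staircase} is a set of cells of a planar grid which is weakly increasing or weakly decreasing. The cells common to an increasing and a decreasing staircase pairwise share a coordinate. Hence
\begin{equation}\label{line}
\hbox{the common cells lie in one row or in one column.}
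\end{equation}

\begin{lemma}\label{cross}
Let $a$ be a $2$-partition with at most $K$ classes, and let $b$ be a $1$-partition with at most $3K$ classes. Put $\Delta_\rho = \log K - H(a|x_\rho)$ for $\rho=0,1$. Then
\begin{align}
H(b|a,x_\rho) &\leq \Delta_\rho + \log 4, \label{cross-1}\\
H(b|a) &\geq \tfrac12 H(b) - \Delta_0 - \Delta_1 - \log 2. \label{cross-2}
\end{align}
\end{lemma}

\begin{proof}
A chain meets at most $4K$ of the cells $p=(a,b)$, which gives \eqref{cross-1}.

Choose $T'$ uniformly from the cell of $T$, and let $x'_1$ be its chain of type $1$. Then $x_0$ and $x'_1$ are independent given $p$, so
$$ H(p) \geq H(p|x_0) + H(p|x'_1) - H(p|x_0,x'_1). $$
This is the entropy form of the count of pairs in a common fibre used in \cite{kt}. By \eqref{line}, each value of $(x_0,x'_1)$ determines either $a$ or $b$. Therefore
$$ H(p|x_0,x'_1) \leq H(p|x_0,b) + H(p|x_0,a) \leq H(p|x_0) - H(b|x_0) + \Delta_0 + \log 4. $$
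Since $H(p|x'_1) \geq \log K - \Delta_1$ and $H(a) \leq \log K$, we obtain
$$ H(b|a) \geq H(b|x_0) - \Delta_0 - \Delta_1 - \log 4. $$
On the other hand $I(a:b) \leq I(a:x_0) + H(b|x_0)$, so
$$ H(b|a) \geq H(b) - H(b|x_0) - \Delta_0. $$
Adding the last two estimates gives \eqref{cross-2}.
\end{proof}

We say that two non-empty finite sets \emph{overlap} in the plane $ij$ if the bounding rectangles of their projections to that plane intersect.

\begin{lemma}\label{unique}
Let $C,C'$ be chains whose types cross in the plane $ij$. In any box partition there is at most one class $Q$ for which $C \cap Q$ and $C' \cap Q$ are non-empty and overlap in that plane.
\end{lemma}

\begin{proof}
Suppose that $Q_1,Q_2$ are two such classes. For $\nu=1,2$ pick a point $p_\nu$ of the plane that lies in the rectangles of both $C \cap Q_\nu$ and $C' \cap Q_\nu$. A box meets a chain in consecutive points, so one of $C \cap Q_1$, $C \cap Q_2$ precedes the other along $C$. Hence the product of the two coordinates of $p_2-p_1$ is non-zero, and its sign is the sign of the slope of $C$. The same holds for $C'$, whose slope has the opposite sign. This is a contradiction.
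\end{proof}

The last lemma is the only place where three dimensions are essential.

\begin{lemma}\label{fan}
Let $\gamma(0), \ldots, \gamma(3K-3)$ be a maximal increasing lattice path in $\{1,\ldots,K\}^3$, and let $t$ be a lattice point of this cube. Suppose that the intervals $J_i = \{ s : \gamma_i(s) = t_i \}$, $i=1,2,3$, are disjoint, and let $J_j$ be the middle one. Then no vector $\gamma(s)-t$ lies in the closed orthant of type $j$ or in its negative.
\end{lemma}

\begin{proof}
Suppose that $\gamma_j(s) \leq t_j$, and that $\gamma_i(s) \geq t_i$ for both $i \neq j$. Then $\min J_i \leq s \leq \max J_j$ for both $i \neq j$. This is impossible, as one of these $J_i$ lies after $J_j$. The opposite signs are excluded in the same way.
\end{proof}

\section{Two potentials}

If $F$ is a real function of configurations and $W$ is a partition of $S$, we write
$$ \partial_W F = \sum_{Q \in W} \frac{\# Q}{\# S} F(Q) - F(S). $$
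When a partition is carried out in two stages, $\partial_W F$ is the change at the first stage plus the average change at the second.

Let $\rho,\sigma$ be types that cross in the plane $ij$. For a chain $C$ of type $\sigma$, let $V(C)$ be the set of chains of type $\rho$ that overlap $C$ in this plane. This set is non-empty. Define
$$ \phi_{\rho\sigma}^{ij}(S) = \E \log \frac{\# V(x_\sigma)}{\# x_\sigma}. $$
Our first potential $\Phi$ is the sum of these $24$ quantities, one for each ordered pair of types and each plane in which they cross.

\begin{lemma}\label{phi}
Let $\phi = \phi_{\rho\sigma}^{ij}$, let $W$ be a partition, and let $V'$ be the set $V(x_\sigma)$ as computed inside the class of $T$. Then $\# V' \leq \# V(x_\sigma)$ and
\begin{equation}\label{phi-any}
\partial_W \phi = H(W|x_\sigma) + \E \log \frac{\# V'}{\# V(x_\sigma)}.
\end{equation}
If $W$ is a box partition, and $U(C)$ consists of those chains in $V(C)$ that share no class of $W$ with $C$, then
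\begin{equation}\label{phi-box}
\partial_W \phi \leq - \E \frac{\# U(x_\sigma)}{\# V(x_\sigma)}.
\end{equation}
In particular $\partial_W \Phi \leq 0$ for every box partition.
\end{lemma}

\begin{proof}
Bounding rectangles shrink on passing to a subset, and \eqref{phi-any} is immediate from the definitions. Now let $W$ be a box partition, and fix a chain $C$ of type $\sigma$. For each class $Q$ meeting $C$, let $V_Q$ be the set of chains of type $\rho$ whose part in $Q$ overlaps $C \cap Q$. By Lemma \ref{unique} the $V_Q$ are disjoint subsets of $V(C) \setminus U(C)$. Jensen's inequality gives
$$ \sum_Q \frac{\#(C \cap Q)}{\# C} \log \frac{\# V_Q}{\#(C \cap Q)} \leq \log \frac{\# V(C) - \# U(C)}{\# C} \leq \log \frac{\# V(C)}{\# C} - \frac{\# U(C)}{\# V(C)}. $$
Averaging over $C = x_\sigma$ gives \eqref{phi-box}.
\end{proof}

For the second potential we fix the constants
$$ M = 300, \qquad \kappa = 10^{-4}, \qquad \lambda = \kappa/24. $$
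Put $P(S) = 2H(T) - \sum_\sigma H(T|x_\sigma)$, so that
\begin{equation}\label{dp}
\partial_W P = \sum_\sigma H(W|x_\sigma) - 2H(W).
\end{equation}
For each of the six unordered pairs of types, let $j$ be the separating coordinate and define
$$ L_{\rho\sigma}(S) = \max_z \big( H(z) - M H(z|x_\rho) - M H(z|x_\sigma) \big), $$
where $z$ ranges over the $j$-partitions of $S$. Thus $L_{\rho\sigma}$ measures how finely $S$ can be sliced while the chains of both types are left nearly intact. We have $0 \leq L_{\rho\sigma} \leq \log \# S$. If $z$ attains the maximum, then using the same $z$ in each class of $W$ shows that
\begin{equation}\label{dl}
\partial_W L_{\rho\sigma} \geq - I(z:W) + M I(z:W|x_\rho) + M I(z:W|x_\sigma) \geq -H(W).
\end{equation}
We set
$$ \Psi = P - \lambda \sum_{\{\rho,\sigma\}} L_{\rho\sigma}. $$
By \eqref{dp} and \eqref{dl}, every partition satisfies
\begin{equation}\label{lip}
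\partial_W \Psi \leq 3 H(W).
\end{equation}

\section{Thin configurations}

Suppose that $S$ lies near an increasing curve in the plane $23$. Slicing across the curve hardly cuts the chains of types $2$ and $3$. It may cut those of types $0$ and $1$ completely, in which case $P$ is essentially unchanged. The next lemma shows that $\Psi$ can nevertheless be decreased.

\begin{lemma}\label{thin}
Let $a$ be a $2$-partition with at most $K$ classes, and let $k = \log K$. Suppose that for some $A \geq 1$ we have
$$ H(a) \geq k-A, \qquad H(a|x_2) + H(a|x_3) \leq A. $$
Then there is a $1$-partition $b$ with at most $3K$ classes such that
$$ \partial_{(a,b)} \Psi \leq - \lambda k/10 + O(A). $$
\end{lemma}

\begin{proof}
For any such $b$, the hypotheses and \eqref{dp} give
$$ \partial_{(a,b)} P \leq \sum_{\rho=0,1} \big( H(a,b|x_\rho) - k \big) - I(b:x_2|a) + 3A. $$
Let $\Delta_0,\Delta_1$ be as in Lemma \ref{cross}, and put $\Delta = \Delta_0+\Delta_1$. Taking $b$ trivial, and then using $H(a,b|x_\rho) \leq k + \log 4$ for general $b$, we get
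\begin{equation}\label{two}
\partial_a P \leq -\Delta + O(A), \qquad \partial_{(a,b)} P \leq - I(b:x_2|a) + O(A).
\end{equation}
If $\Delta \geq \kappa k$, then \eqref{dl} gives $\partial_a \Psi \leq -\kappa k + 6\lambda k + O(A)$, and the trivial $b$ will do. So we may assume that
\begin{equation}\label{full}
\Delta < \kappa k.
\end{equation}
Let $z$ attain the maximum in $L_{23}$.

\medskip
\emph{Case 1: $I(z:a) \leq k/8$.} We take $b$ trivial. By \eqref{two} it is enough to show that the sum of the six quantities $\partial_a L_{\rho\sigma}$ is at least $k/10 - O(1)$.

First, $\partial_a L_{23} \geq -k/8$ by \eqref{dl}. Next, let $\rho \in \{0,1\}$ and $\sigma \in \{2,3\}$. Every partition $z'$ satisfies
$$ I(z':a) - I(z':a|x_\rho) \leq I(x_\rho:a) \leq \Delta_\rho, $$
so $\partial_a L_{\rho\sigma} \geq -\Delta_\rho$ by \eqref{dl}. These four pairs lose at most $2\kappa k$ in total. It remains to prove that
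\begin{equation}\label{gain}
\partial_a L_{01} \geq k/4 - O(1).
\end{equation}

Let $z'$ attain the maximum in $L_{01}$, and put
$$ \Delta' = 2k - H(a|z',x_0) - H(a|z',x_1). $$
Then $H(a|z') \geq k - \Delta'/2$, and so $I(z':a) \leq \Delta'/2$. Hence \eqref{dl} gives
\begin{equation}\label{keep}
\partial_a L_{01} \geq -\Delta'/2 + M(\Delta'-\Delta).
\end{equation}
This proves \eqref{gain} if $\Delta' \geq k/8$.

If $\Delta' < k/8$ we slice more finely. Split each class of $z'$, of size $m$ say, into $\min(K,m)$ intervals of the first coordinate with sizes as equal as possible. Call the resulting $1$-partition $y$. Then
$$ H(y|z') \geq H(a|z') - \log 2 \geq k - \Delta'/2 - \log 2. $$
Applying Lemma \ref{cross} in each class of $z'$ and averaging, we find that
\begin{gather*}
H(y|a,z',x_0) + H(y|a,z',x_1) \leq \Delta' + O(1), \\
H(y|a,z') \geq k/2 - 5\Delta'/4 - O(1).
\end{gather*}
Using $y$ in place of $z'$ in each class of $a$ therefore adds at least $k/2 - 5\Delta'/4 - M\Delta' - O(1)$ to the right side of \eqref{keep}. Thus
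$$ \partial_a L_{01} \geq k/2 - 7\Delta'/4 - M\Delta - O(1). $$
Since $\Delta' < k/8$ and $M\Delta < 0.03 k$, this proves \eqref{gain}.

\medskip
\emph{Case 2: $I(z:a) > k/8$.} We obtain $b$ by merging classes of $z$. Call a class \emph{heavy} if its probability is at least $1/K$, and keep the heavy classes as they are. Merge each run of the other classes from left to right, closing a group as soon as its probability reaches $1/K$. This gives at most $2K+1$ classes, and each merged class has probability at most $2/K$.

Let $\omega$ be the total probability of the classes of $z$ that are not heavy. Let $h$ be the entropy of $z$ conditioned on being heavy, with $h=0$ if $\omega=1$. Then
$$ I(z:a) \leq \log 2 + (1-\omega) h + \omega k, \qquad H(b) \geq (1-\omega) h + \omega (k - \log 2). $$
So $H(b) \geq k/8 - O(1)$. By \eqref{cross-2} and \eqref{full},
$$ H(b|a) \geq k/16 - \kappa k - O(1). $$
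Note also that $H(a,b) \leq 2k + O(1)$.

If $I(b:x_2|a) \geq \kappa k$, then \eqref{two} and \eqref{dl} give $\partial_{(a,b)} \Psi \leq -\kappa k + 12\lambda k + O(A)$, which suffices. Otherwise, since $z$ determines $b$,
$$ I(z:(a,b)|x_2) \geq H(b|a,x_2) \geq k/16 - 2\kappa k - O(1). $$
By \eqref{dl}, the sum of the six quantities $\partial_{(a,b)} L_{\rho\sigma}$ is then at least
$$ -12k + M(1/16 - 2\kappa)k - O(1) \geq 6k - O(1). $$
As $\partial_{(a,b)} P \leq O(A)$, the lemma follows.
\end{proof}

\section{Proof of \eqref{power}}

The bound is obtained by iterating the following statement.

\begin{proposition}\label{step}
There are absolute constants $n_0$, $B \geq 2$ and $0<c_0 \leq 1$ with the following property. Every configuration with at least $n_0$ points has a partition $W$ with at most $B$ classes such that either
\begin{itemize}
\item[(i)] $\partial_W \Phi \leq -c_0$, or
\item[(ii)] $W$ is a box partition and $\partial_W \Psi \leq -1$.
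\end{itemize}
\end{proposition}

\begin{proof}
Choose a large power of two $K_1$, and put $\eta = 1/(16K_1^2)$. Then choose integers $R$ and $N$ which are large in terms of $K_1$. Put $l_* = N^{N+1}$ and $n_0 = K = 2^{l_*}$. All the partitions below have a number of classes bounded in terms of $K$.

Let $n = \# S \geq n_0$ and $0 \leq l \leq l_*$. We divide $S$ into $2^l$ \emph{slabs of level $l$} in coordinate $j$, by placing the point of rank $i$ in slab number $\lceil 2^l i/n \rceil$. These partitions are nested, and each slab has probability at most $2^{1-l}$. The slabs in two or three coordinates form \emph{cells} of level $l$.

\medskip
\emph{Step 1: short chains.} Let $p_j$ be the partition into $K_1$ slabs in coordinate $j$. Call $T$ \emph{$(\sigma,j)$-interior} if $x_\sigma$ meets both an earlier and a later slab of $p_j$ than that of $T$. Let $\theta_{\sigma j}$ be the probability of this event. Distinguishing the first slab of the chain, its last slab, and the rest, we see that
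$$ H(p_j|x_\sigma) \leq \log 3 + \theta_{\sigma j} \log K_1. $$
If $\sum_\sigma \theta_{\sigma j} \leq 11/6$ for some $j$, then \eqref{dp} and \eqref{dl} give
$$ \partial_{p_j} \Psi \leq - (1/6 - 6\lambda) \log K_1 + O(1) \leq -1, $$
and (ii) holds. We may therefore assume that $\sum_j \theta_{\sigma j} > 11/8$ for some $\sigma$. For this $\sigma$, the point $T$ is interior in at least two coordinates with probability more than $3/16$. Hence there are a type $\sigma$ and coordinates $i \neq j$ such that
\begin{equation}\label{long}
\hbox{$T$ is $(\sigma,i)$-interior and $(\sigma,j)$-interior with probability more than $1/16$.}
\end{equation}

\medskip
\emph{Step 2: a heavy staircase.} Suppose that in some coordinate plane there is a staircase $\Gamma$ of cells of level $l_*$ with probability more than $\eta/12$. We show that (ii) holds. This step does not use \eqref{long}, so by symmetry we may assume that $\Gamma$ is increasing in the plane $23$.

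Let $\Gamma_l$ be the staircase of those cells of level $l$ that contain a cell of $\Gamma$, and let $\mu_l$ be its probability. Then $\mu_l$ is non-increasing in $l$. By the pigeonhole principle there is $1 \leq i \leq N$ such that, for $l = N^{i+1}$,
$$ \mu_{l/N} - \mu_l \leq 1/N. $$
Put $k = l \log 2$. Let $S'$ be the set of points in the cells of $\Gamma_l$, and let $S'' = S \setminus S'$. By \eqref{lip}, separating $S'$ from $S''$ increases $\Psi$ by at most $3 \log 2$.

For $T \in S''$, let $\tau(T) \geq 1$ be the first level at which the planar cell of $T$ is not in $\Gamma_{\tau(T)}$. Partition $S''$ into these cells. There are at most $4^\tau$ cells of level $\tau$, so the weights $8^{-\tau}$ of the classes have sum at most $1$. The entropy of this partition of $S''$ is therefore at most $(3 \log 2) \E(\tau | S'')$. Moreover
$$ \E(\tau 1_{S''}) \leq l/N + l (\mu_{l/N} - \mu_l) \leq 2l/N. $$
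By \eqref{lip}, this subdivision contributes at most $18k/N$ to the change in $\Psi$.

Now work in the configuration $S'$, and let $a,a'$ be the slabs of level $l$ in coordinates $2$ and $3$. As $\mu_l \geq \eta/12$, both have entropy at least $k - \log(24/\eta)$. Also $H(a,a') \leq k + \log 2$, since $\Gamma_l$ has at most $2^{l+1}$ cells. Thus
$$ H(a|a'), \ H(a'|a) \leq \log(48/\eta). $$
By \eqref{line}, a chain of type $\sigma \in \{2,3\}$ in $S'$ determines either $a$ or $a'$. It follows that $H(a|x_\sigma) \leq H(a|a')$. So Lemma \ref{thin} applies to $S'$ with $A = 2\log(48/\eta)$. Partition $S'$ by $(a,b)$, with $b$ given by that lemma, and refine further by $a'$. By \eqref{lip} the last refinement costs only $O(A)$.

Together, the classes in $S'$ and $S''$ form a box partition $W$ of $S$, and
$$ \partial_W \Psi \leq - \frac{\eta \lambda}{120} k + \frac{18k}{N} + O(A). $$
Since $k \geq N^2 \log 2$, this is at most $-1$ when $N$ is large.

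\medskip
\emph{Step 3: the remaining case.} We may now assume that every staircase of level $l_*$, in every coordinate plane, has probability at most $\eta/12$. We show that (i) holds.

By symmetry, \eqref{long} holds for type $0$ and coordinates $2,3$. Fixing the most popular value of $(p_2,p_3)$, we find a set $E$ of probability at least $\eta$ on which $(p_2,p_3)$ is constant, and all of whose points are $(0,2)$-interior and $(0,3)$-interior. Let $\mathcal{A}$ be the set of chains of type $0$ that meet $E$. Then
\begin{equation}\label{inside}
\begin{gathered}
\hbox{for all $C \in \mathcal{A}$ and $T \in E$, the chain $C$ meets slabs of level $l_*$}\\
\hbox{on both sides of the slab of $T$, in each of the coordinates $2$ and $3$.}
\end{gathered}
\end{equation}
We use the three terms $\phi_{01}^{12}$, $\phi_{02}^{23}$, $\phi_{03}^{23}$ of $\Phi$. Denote the corresponding sets $V(x_1)$, $V(x_2)$, $V(x_3)$ by $V_1(T)$, $V_2(T)$, $V_3(T)$. Let $E'$ be the set of $T \in E$ for which $\# V_j(T) > R \,\# \mathcal{A}$ for some $j$.

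Suppose first that $\# E' \geq \# E/4$, and take $W = \{E, S \setminus E\}$. The configuration $E$ has only $\# \mathcal{A}$ chains of type $0$. So \eqref{phi-any} gives
$$ \partial_W \Phi \leq 24 \log 2 - \frac{\eta}{4} \log R \leq -1 $$
when $R$ is large.

Suppose instead that $\#E' < \# E/4$, and take $W$ to be the partition into three-dimensional cells of level $l_*$. For each $C \in \mathcal{A}$, extend the set of cells that it meets to a maximal increasing lattice path $\gamma$. Call a pair $(T,C) \in E \times \mathcal{A}$ \emph{good} if $T \notin E'$ and the intervals $J_1,J_2,J_3$ of Lemma \ref{fan}, formed from $\gamma$ and the cell $t$ of $T$, are disjoint. If two of these intervals meet, then $T$ lies in one of the three staircases obtained by projecting $\gamma$. For a given $C$ this excludes at most $\eta n/4 \leq \# E/4$ points. There are thus at least $\frac12 \# E \, \# \mathcal{A}$ good pairs.

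Let $(T,C)$ be good, and let $J_j$ be the middle interval. By Lemma \ref{fan}, $C$ shares no cell with $x_j$. We claim that $C \in V_j(T)$. For $j=2,3$ this holds because, by \eqref{inside}, the projection of $T$ to the plane $23$ lies in the rectangle of $C$. For $j=1$, let $\gamma(s_-)$ and $\gamma(s_+)$ be the first and last cells of $C$. By \eqref{inside}, $J_2$ and $J_3$ lie strictly between $s_-$ and $s_+$, and hence so does $J_1$. The projection of $T$ to the plane $12$ therefore lies in the rectangle of $C$, which proves the claim.

Each good pair thus supplies an element of one of the sets $U(x_j)$ in \eqref{phi-box}, with $\# V_j(T) \leq R \,\# \mathcal{A}$. The other terms of $\Phi$ do not increase, so
$$ \partial_W \Phi \leq - \frac{1}{n} \cdot \frac{\# E \, \# \mathcal{A}}{2} \cdot \frac{1}{R \,\# \mathcal{A}} \leq - \frac{\eta}{2R}. $$
The proposition follows with $c_0 = \eta/(2R)$.
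\end{proof}

Now put $\delta = c_0/(6 \log B)$ and $F = \Phi + \delta \Psi$. In case (i) of the proposition, \eqref{lip} gives $\partial_W F \leq -c_0/2$. In case (ii), Lemma \ref{phi} gives $\partial_W F \leq -\delta$. In both cases $W$ is non-trivial and $H(W) \leq \log B$, so
$$ \partial_W F \leq -c_1 H(W) $$
for an absolute constant $c_1>0$. Also $\partial_W \log \# S = -H(W)$, and $F$ is bounded on configurations with fewer than $n_0$ points. By induction on $\# S$, there is an absolute constant $C_1$ such that every configuration satisfies
\begin{equation}\label{lower}
F(S) \geq c_1 \log \# S - C_1.
\end{equation}

Let $S \subset \R^3$ be generic, with $\# S = n$ and $w = w(S)$. By Dilworth's theorem we can make $S$ a configuration with at most $w$ chains of each type. Then
$$ \E \log \# x_\sigma = H(T|x_\sigma) \geq \log (n/w). $$
Hence $\Phi(S) \leq 24 \log(w^2/n)$ and $\Psi(S) \leq P(S) \leq 2 \log(w^2/n)$. Comparing with \eqref{lower}, we obtain absolute constants $c,\eps>0$ such that
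\begin{equation}\label{const}
w(S) \geq c (\# S)^{\frac12+\eps}.
\end{equation}

We remove $c$ by the tensor power device of \cite{kt}. For a positive integer $r$ and a sufficiently small $\xi>0$, the set $S + \xi S + \cdots + \xi^{r-1} S$ is generic and has $n^r$ points. The corresponding sum of $r$ chains of one type is again a chain of that type. So this set has no antichain larger than $w^r$, and \eqref{const} gives $w \geq c^{1/r} n^{\frac12+\eps}$. Sending $r$ to infinity proves \eqref{power} for $d=2$. For larger $d$ we project to the first three coordinates, since an antichain in the projection lifts to an antichain.

\section{Proof of \eqref{high}}\label{high-sec}

Put $D = d+1$. Let $S \subset \R^D$ be a generic set of $n$ points, with a partition into chains for each $\sigma \in \{\pm 1\}^D$. Define $T$ and $x_\sigma$ as before, and write $\E_\sigma$ for the average over all sign vectors. We claim that if $n \geq 2$, there is a partition $W$ of $S$ into two non-empty classes with
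\begin{equation}\label{cut}
\E_\sigma H(W|x_\sigma) \leq H(W)/\sqrt{D}.
\end{equation}

Let $h$ be the binary entropy function. For a real random variable $Z$ with finitely many values, put
$$ J(Z) = \int_{\R} h\big(\Pr(Z \leq t)\big)\, dt. $$
This is a Choquet integral, and the properties of it that we use are standard (cf.\ \cite{denneberg}). It is concave in the law of $Z$, and $J(-Z) = J(Z)$. If $Z$ takes the values $z_1 \leq \cdots \leq z_m$ on $m$ equally likely points, then summation by parts gives
\begin{equation}\label{abel}
J(Z) = \sum_{i=1}^m z_i \Big( h\big(\tfrac{i-1}{m}\big) - h\big(\tfrac{i}{m}\big) \Big).
\end{equation}
In particular $J$ is additive on functions that increase in the same order.

Let $g_i = n\big(h(\frac{i-1}{n}) - h(\frac{i}{n})\big)$ and $v = \frac1n \sum_i g_i^2 > 0$. The $g_i$ increase, because $h$ is concave. Let $u_j$ be the function on $S$ that takes the value $g_i$ at the point of rank $i$ in coordinate $j$. By \eqref{abel} and Cauchy--Schwarz,
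$$ J(u_j) = v, \qquad J(Z) \leq (v \, \E Z^2)^{1/2} \quad \hbox{for every function $Z$ on $S$.} $$
Put $Z_\sigma = \sum_j \sigma_j u_j$, so that $\E_\sigma \E Z_\sigma^2 = Dv$. Along a chain for $\sigma$ all the summands $\sigma_j u_j$ increase together. Write $J(\cdot|x_\sigma)$ for the value of $J$ on the chain $x_\sigma$, averaged over $T$. Additivity and concavity give
$$ \E_\sigma \sum_j J(u_j|x_\sigma) = \E_\sigma J(Z_\sigma|x_\sigma) \leq \E_\sigma J(Z_\sigma) \leq v\sqrt{D} = \frac{1}{\sqrt{D}} \sum_j J(u_j). $$
If $W_{j,t}$ is the partition of $S$ according to whether $u_j \leq t$, this reads
$$ \sum_j \int_{\R} \E_\sigma H(W_{j,t}|x_\sigma)\, dt \leq \frac{1}{\sqrt{D}} \sum_j \int_{\R} H(W_{j,t})\, dt. $$
The right side is positive, so some non-trivial $W_{j,t}$ satisfies \eqref{cut}.

Since $H(T|x_\sigma) = H(W|x_\sigma) + H(T|x_\sigma,W)$, it follows from \eqref{cut} and induction on $n$ that
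$$ \E_\sigma H(T|x_\sigma) \leq \frac{\log n}{\sqrt{D}}. $$
Hence $H(x_\sigma) \geq (1-1/\sqrt{D}) \log n$ for some $\sigma$. By Dilworth's theorem the partitions may be chosen with at most $w(S)$ chains each. Then $H(x_\sigma) \leq \log w(S)$, and \eqref{high} follows.

\begin{thebibliography}{99}

\bibitem{denneberg} D. Denneberg, \emph{Non-additive measure and integral}, Kluwer, 1994.

\bibitem{dilworth} R. P. Dilworth, \emph{A decomposition theorem for partially ordered sets}, Ann. of Math. \textbf{51} (1950), 161--166.

\bibitem{es} P. Erd\H{o}s, G. Szekeres, \emph{A combinatorial problem in geometry}, Compositio Math. \textbf{2} (1935), 463--470.

\bibitem{fsw} J. Fox, B. Sudakov, Y. Wigderson, \emph{Color-avoiding directed paths in tournaments}, arXiv:2512.10438.

\bibitem{ggmt} W. T. Gowers, B. Green, F. Manners, T. Tao, \emph{On a conjecture of Marton}, Ann. of Math. \textbf{201} (2025), 515--549.

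\bibitem{gl} W. T. Gowers, J. Long, \emph{The length of an $s$-increasing sequence of $r$-tuples}, arXiv:1609.08688.

\bibitem{kt} N. H. Katz, T. Tao, \emph{Bounds on arithmetic projections, and applications to the Kakeya conjecture}, Math. Res. Lett. \textbf{6} (1999), 625--630.

\bibitem{loh} P.-S. Loh, \emph{Directed paths: from Ramsey to Ruzsa and Szemer\'edi}, arXiv:1505.07312.

\bibitem{st} T. Szab\'o, G. Tardos, \emph{A multidimensional generalization of the Erd\H{o}s--Szekeres lemma on monotone subsequences}, Combin. Probab. Comput. \textbf{10} (2001), 557--565.

\bibitem{tao} T. Tao, \emph{Sum-difference exponents for boundedly many slopes, and rational complexity}, arXiv:2511.15135.

\bibitem{twy} J. Tidor, V. Y. Wang, B. Yang, \emph{1-color-avoiding paths, special tournaments, and incidence geometry}, arXiv:1608.04153.

\bibitem{recent} \emph{The Szab\'o--Tardos problem on 2-dimensional Erd\H{o}s--Szekeres theorem}, preprint (2026), arXiv:2612.14684.

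\end{thebibliography}

\end{document}
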